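\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\FO}{\mathcal{FO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Is}{Is}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\begin{frontmatter}

\title{Finitely generated nilpotent groups with the same $\forall\exists$-theory are elementarily equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

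\begin{abstract}
We prove that a finitely generated group with the same $\forall\exists$-theory as a finitely generated nilpotent group $G$ is elementarily equivalent to $G$, and is obtained from $G$ by adjoining at most one central root. The number of quantifier alternations is optimal. We then classify these groups up to isomorphism. They correspond to the elements of a quotient of $(\Z/\eps\Z)^\times/\{\pm1\}$, where $\eps$ is an invariant of the center of $G$, and every such quotient occurs. One alternation also suffices for virtually nilpotent groups, and two suffice for all polycyclic-by-finite groups. For finitely generated solvable groups there is no bound.
\end{abstract}

\begin{keyword}
Nilpotent group \sep Polycyclic group \sep Elementary equivalence \sep Quantifier alternation \sep Abelian deformation
\MSC 03C60 \sep 20F18
\end{keyword}
\end{frontmatter}

\section{Introduction}

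Myasnikov and Sohrabi \cite{MS} proved that the finitely generated groups elementarily equivalent to a finitely generated nilpotent group $G$ are its abelian deformations. Their Characterization Theorem assumes the whole theory of $G$. It describes the groups by a tuple of integers and a unimodular matrix, and does not say which parameters give isomorphic groups. This leaves two problems.

\begin{prob}
How many alternations of quantifiers are needed to single out, among finitely generated groups, those elementarily equivalent to $G$?
\end{prob}

\begin{prob}
List these groups without repetition, and find the best bound for their number.
\end{prob}

We solve both. The difficulty in the first is to say by a \emph{universal} formula that a tuple generates the group modulo its center. The natural way to say this, that every element has integer coordinates, already uses an alternation. We interpret number fields in the group instead of $\Z$, by existential formulas which keep their meaning when the tuple generates only a subgroup of finite index. We then say that no element has a non-integral coordinate. This is a universal statement, because the non-integers of a number field form a Diophantine set, by theorems of Koenigsmann \cite{K} and Park \cite{Park}.

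Sections \ref{bil:sec}--\ref{onto:sec} carry out this plan, in the generality of polycyclic-by-finite groups. Section \ref{class:sec} returns to nilpotent groups and settles the second problem by means of a determinant. Section \ref{ex:sec} contains the examples. The results are stated in Subsection \ref{results:sec}.

The first non-isomorphic, elementarily equivalent, finitely generated nilpotent groups were found by Zilber \cite{Z}. Oger proved that for such groups $G\equiv H$ is equivalent to $G\times\Z\cong H\times\Z$ \cite{O91}, and that it follows from agreement on the sentences with \emph{two} alternations \cite{O98}. As far as we know this was the best bound. From one alternation Raphael \cite{R} deduced that two polycyclic-by-finite groups embed in each other with index prime to any given integer. Lasserre and Oger \cite{LO}, building on \cite{L}, characterized elementary equivalence of polycyclic-by-finite groups algebraically. We use the sufficiency of their criterion. The second problem has been studied as a cancellation problem for groups with \emph{finite commutator subgroup}. There the groups $H$ with $H\times\Z\cong G\times\Z$ form a finite abelian group, described through indices of embeddings \cite{HM,War,W}. Our answer follows that pattern, with no restriction on the commutator subgroup.

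\section{Preliminaries and the main results}

We first fix notation and record the published results on which the proofs depend.

\subsection{Logic}

We write $G\equiv_nH$ if the groups $G$ and $H$ satisfy the same prenex sentences with at most $n$ alternations of quantifiers. Thus $\equiv_0$, $\equiv_1$ and $\equiv_2$ mean agreement on $\forall$-, $\forall\exists$- and $\exists\forall\exists$-sentences respectively.

Let $\Theta$ be a sentence with constants from $G$ which is true in $G$. A homomorphism $\phi:G\to H$ \emph{preserves} $\Theta$ if $\Theta$ holds in $H$ when the constants are replaced by their images.

\begin{lem}\label{transfer}
Let $G$ be finitely presented and let $\Theta$ be as above. If $\Theta$ is universal and $G\equiv_1H$, or if $\Theta$ is $\forall\exists$ and $G\equiv_2H$, then some homomorphism $G\to H$ preserves $\Theta$.
\end{lem}

\begin{proof}
Write the constants as words in the generators, add the defining relations, and quantify the generators existentially.
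\end{proof}

\begin{fact}[\cite{Park}]\label{park}
Let $K$ be a number field with ring of integers $\OO_K$. There is a polynomial $q$ over $K$ such that $\xi\in K$ lies outside $\OO_K$ if and only if $q(\xi,z_1,\dots,z_l)=0$ has a solution in $K$.
\end{fact}

\subsection{Nilpotent and polycyclic groups}

We write $G'$, $Z(G)$, $Z_i(G)$ and $\Fitt(G)$ for the commutator subgroup, the center, the terms of the upper central series and the Fitting subgroup. The subgroup generated by the $n$-th powers is $G^n$. The isolator $\Is(G')$ is the preimage of the torsion subgroup of $G/G'$.

We use the following standard properties of a polycyclic-by-finite group $G$, for which see \cite{S}. It is finitely presented. Its subgroups are generated by boundedly many elements and are closed in the profinite topology. Each $G/G^n$ is finite. For all sufficiently divisible $m$, the group $G^m$ is torsion-free and polycyclic, with nilpotent commutator subgroup. In addition, for each $n$ the elements of $G^n$ are products of boundedly many $n$-th powers \cite[Corollary 2.6.2]{Words}.

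In a finitely generated torsion-free nilpotent group $F$, the quotients $F/Z_i(F)$ are torsion-free, and $[x,y^k]=1$ with $k\ne0$ implies $[x,y]=1$. The rational Mal'cev Lie algebra $\ff$ of a finitely generated nilpotent group $F$ does not change on passing to a subgroup of finite index. Hence neither do $Z(F)\otimes\Q=Z(\ff)$ and $(F/F')\otimes\Q=\ff/[\ff,\ff]$.

\begin{fact}[\cite{O91}]\label{oger}
Finitely generated nilpotent groups $G$ and $H$ are elementarily equivalent if and only if $G\times\Z\cong H\times\Z$.
\end{fact}

\begin{fact}[{\cite[Theorem 1.1]{LO}}]\label{LO}
Polycyclic-by-finite groups $G$ and $H$ are elementarily equivalent if and only if there is $m\ge1$ such that $|G/G^m|=|H/H^m|$ and, for each $N\geq1$, there is an embedding $\phi:G\to H$ with $H=\phi(G)Z(H^m)$ and $[H:\phi(G)]$ finite and prime to $N$.
\end{fact}

\subsection{The special gap and isoclinisms}

For a finitely generated nilpotent group $G$ put
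$$V(G)=G/\Is(G'),\qquad L(G)=Z(G)\Is(G')/\Is(G'),\qquad \bar G=V(G)/L(G).$$
The groups $V(G)$ and $L(G)$ are free abelian, and we write them additively. Up to torsion, $L(G)$ is the \emph{special gap} of \cite{MS}. As there, let $p$ be the rank of $L(G)$ and $e$ the order of the torsion subgroup of $\bar G$. If $L(G)\neq0$, let
$$\eps=\eps(G)=\text{the largest integer such that }L(G)\le\eps V(G).$$
If $L(G)=0$, put $\eps=1$. By the theory of elementary divisors, $\eps^p$ divides $e$.

Suppose $L(G)\ne0$, and fix $z\in Z(G)$ whose image belongs to a basis of $L(G)$. For $d\ge1$ prime to $e$ define
$$G[d]=(G\times\langle w\rangle)/\langle z^{-1}w^d\rangle,$$
where $\langle w\rangle$ is infinite cyclic. So $G[d]$ is $G$ with a central $d$-th root of $z$ adjoined. If $L(G)=0$, put $G[d]=G$. For a suitable $z$, this is the abelian deformation of \cite{MS} given by the tuple $(d,1,\dots,1)$ and the identity matrix.

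The next notion is a variant of P. Hall's isoclinism \cite{H40}.

\begin{defn}\label{iso:defn}
Let $G$ and $H$ be finitely generated nilpotent groups of the same Hirsch length. A strong isoclinism $\sigma:G\to H$ is a pair of isomorphisms $\alpha:G/Z(G)\to H/Z(H)$ and $\beta:\Is(G')\to\Is(H')$ such that
\begin{enumerate}
\item[(i)] $\alpha(xZ(G))=\beta(x)Z(H)$ for $x\in\Is(G')$;
\item[(ii)] $\beta([x,y])=[x_1,y_1]$ whenever $x_1\in\alpha(xZ(G))$ and $y_1\in\alpha(yZ(G))$.
\end{enumerate}
\end{defn}

Strong isoclinisms can be composed and inverted. Given $\sigma$, the groups $V(G)$ and $V(H)$ have the same rank, and $\alpha$ induces an isomorphism $\bar G\to\bar H$. That rank and $\bar G$ determine $\eps$, so $\eps(H)=\eps(G)$. As $V(G)/\eps V(G)=\bar G/\eps\bar G$, we obtain an isomorphism $V(G)/\eps V(G)\to V(H)/\eps V(H)$. Its determinant with respect to $\Z$-bases of $V(G)$ and $V(H)$ is a well-defined element
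$$\det\sigma\in\U(\eps):=(\Z/\eps\Z)^\times/\{\pm1\}.$$
It is multiplicative in $\sigma$. Let $D(G)\le\U(\eps)$ be the group of determinants of the strong isoclinisms $G\to G$.

\subsection{Statement of the results}\label{results:sec}

Our main theorem answers Problem 1.

\begin{thm}\label{main}
Let $G$ be a finitely generated nilpotent group and $H$ a finitely generated group. The following are equivalent.
\begin{enumerate}
\item[(a)] $G$ and $H$ satisfy the same $\forall\exists$-sentences.
\item[(b)] $H$ is nilpotent and strongly isoclinic to $G$.
\item[(c)] $H\cong G[d]$ for some $d$ prime to $e$.
\item[(d)] $G\equiv H$.
\end{enumerate}
\end{thm}

\begin{rem}
In (a) one cannot use $\equiv_0$, nor an inclusion of $\forall\exists$-theories in either direction. Indeed, each finite subset of $\Z^2$ is mapped injectively by some retraction onto the first factor. Hence every $\forall\exists$-sentence true in $\Z^2$ is true in $\Z$, although $\Z\not\equiv\Z^2$.
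\end{rem}

Let $\FO(G)$ be the set of isomorphism classes of finitely generated groups elementarily equivalent to $G$. The next theorem answers Problem 2.

\begin{thm}\label{count}
Let $G$ be a finitely generated nilpotent group.
\begin{enumerate}
\item[(a)] The map $d\mapsto G[d]$ induces a bijection $\U(\eps)/D(G)\to\FO(G)$. In particular $|\FO(G)|=1$ if $\eps\le2$, and otherwise $|\FO(G)|$ divides $\varphi(\eps)/2$, where $\varphi$ is Euler's function.
\item[(b)] For every $n\ge1$ and every subgroup $D\le\U(n)$ there is such a group $G$, of class at most $2$, with $\eps(G)=n$ and $D(G)=D$.
\end{enumerate}
\end{thm}

The bound given in \cite{MS} is $|\FO(G)|\le e^p$. For $\eps>2$ ours is less than $e^{1/p}/2$, and by (b) it is attained for every $\eps$. If $\eps\in\{1,2,3,4,6\}$, the two theorems show that the $\forall\exists$-theory of $G$ determines $G$ up to isomorphism among finitely generated groups. This includes the regular groups of \cite{MS}, for which $e=1$.

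The logical part of the proof works in a larger class. Consider the following condition on a polycyclic-by-finite group $G$, acting by conjugation on the special gap of its Fitting subgroup:
\begin{equation}\tag{$*$}
\text{all eigenvalues of elements of $G$ on $L(\Fitt(G))$ are roots of unity.}
\end{equation}
It holds if $G$ is virtually nilpotent, since $\Fitt(G)$ then has finite index and acts trivially. It also holds if $L(\Fitt(G))=0$.

\begin{thm}\label{poly}
Let $G$ be polycyclic-by-finite and $H$ finitely generated.
\begin{enumerate}
\item[(a)] If $G$ satisfies $(*)$ and $G\equiv_1H$, then $G\equiv H$.
\item[(b)] If $G\equiv_2H$, then $G\equiv H$.
\end{enumerate}
\end{thm}

We have not been able to decide whether $(*)$ can be removed from (a). The first case left open is $\Z^2\rtimes\Z$ with a hyperbolic action. For solvable groups in general, no statement of this kind is true.

\begin{thm}\label{solv}
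For every $n$ there are $3$-generated center-by-metabelian groups $G$ and $H$ with $G\equiv_nH$ and $G\not\equiv H$.
\end{thm}

Without finite generation, nilpotent groups with this behavior were constructed by Oger \cite{O01}.

\section{Bilinear maps and universal sentences}\label{bil:sec}

Let $f:A\times B\to C$ be a bilinear map of finite-dimensional $\Q$-spaces. A \emph{lattice} in such a space is a finitely generated subgroup which spans it. Fix lattices $A_0\le A$ and $B_0\le B$. An \emph{$f$-formula} is a first-order formula with two sorts of variables, built from atomic formulas
$$\textstyle\sum_k f(s_k,t_k)=0.$$
Here $s_k$ is an integer combination of variables of the first sort and constants from $A_0$, and $t_k$ is one of variables of the second sort and constants from $B_0$. Such a formula can be evaluated in any pair of lattices $A_1\ge A_0$, $B_1\ge B_0$.

\begin{prop}\label{bil}
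Assume that $f(x,B)=0$ implies $x=0$. There are an integer $\delta\ge1$ and a universal $f$-sentence, true in $(A_0,B_0)$, such that $[A_1:A_0]$ divides $\delta$ whenever the sentence is true in $(A_1,B_1)$.
\end{prop}

The ring used in the proof is Myasnikov's largest ring of scalars \cite{M}. Its description by equations is in the manner of \cite{GMO}.

\begin{proof}
We may assume $A\ne0$. Factoring $\{y:f(A,y)=0\}$ out of $B$ does not affect $f$-formulas. So we may assume that $f$ is non-degenerate in both variables, and also that its values span $C$. None of the formulas below will depend on $(A_1,B_1)$.

\emph{Step 1: scalars.} Let $P$ be the $\Q$-algebra of triples $\alpha$ of endomorphisms of $A$, $B$, $C$ such that
$$f(\alpha x,y)=f(x,\alpha y)=\alpha f(x,y)\qquad(x\in A,\ y\in B).$$
By non-degeneracy $P$ acts faithfully on $C$. It is commutative, since $\alpha\beta f(x,y)=f(\alpha x,\beta y)=\beta\alpha f(x,y)$.

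Choose $\Z$-bases $(a_i)$ of $A_0$ and $(b_j)$ of $B_0$. The \emph{code} of $\alpha$ is the tuple of all $\alpha a_i$ and $\alpha b_j$. A tuple $(x_i,y_j)$ is a code if and only if
\begin{itemize}
\item $f(x_i,b_j)=f(a_i,y_j)$ for all $i,j$, and
\item $\sum n_{ij}f(x_i,b_j)=0$ for each integer relation $\sum n_{ij}f(a_i,b_j)=0$.
\end{itemize}
Finitely many relations suffice, so this is a quantifier-free condition. Let $P_1$ be the set of scalars whose codes have entries in $A_1$ and $B_1$. We quantify over $P_1$ by quantifying over codes. Note that $\Z\subseteq P_1$, and that every element of $P$ has a positive integer multiple in $P_1$. For fixed $a\in A_0$ and $b\in B_0$, the elements $\alpha a$ and $\alpha b$ are fixed integer combinations of the entries of the code.

\emph{Step 2: residue fields.} Let $\fm$ be one of the finitely many maximal ideals of $P$. Write $\bar\alpha$ for the image of $\alpha$ in the number field $K=P/\fm$. As $P$ is Artinian, $\fm=\Ann(s)$ for some $s\in P$. Choose $a'\in A$ and $b\in B_0$ with $sf(a',b)\ne0$, and put $a=sa'$. Then $\Ann f(a,b)=\fm$. Given $c_{ij}\in P$, choose $k\ge1$ with all $kc_{ij}a\in A_0$. We have
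$$\sum\bar c_{ij}\bar\alpha_i\bar\alpha_j=0\iff\sum f\bigl(\alpha_i(kc_{ij}a),\alpha_jb\bigr)=0.$$
So a homogeneous quadratic equation over $K$ between residues is an atomic condition on codes. In particular the invertibility of $\beta$ in $P$ is a quantifier-free condition: it says that $\bar\beta^2\ne0$ for every $\fm$.

Introduce new unknowns to replace the equation of Fact \ref{park} by a system of degree at most two, and homogenize. We obtain quadratic forms $q_\nu$ over $K$ such that $\xi\notin\OO_K$ if and only if the system
$$w\ne0,\qquad u=\xi w,\qquad q_\nu(w,u,z_1,\dots,z_t)=0\quad\text{for all }\nu$$
is solvable in $K$. After multiplication by a positive integer, any solution consists of residues of elements of $P_1$. For $\xi=\bar\alpha/\bar\beta$ the second condition reads $u\bar\beta=\bar\alpha w$. Therefore, for $\alpha,\beta\in P_1$ with $\beta$ invertible, the condition $\bar\alpha/\bar\beta\notin\OO_K$ is expressed by an existential $f$-formula.

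\emph{Step 3: coordinates.} Take a composition series of $P$-modules
$$A=A^1>\dots>A^l>A^{l+1}=0,$$
and elements $v_i\in A_0\cap A^i$ outside $A^{i+1}$. Let $K_i$ be the residue field of $P$ which acts on $A^i/A^{i+1}$. Let $\lambda_i:A^i\to K_i$ be the $P$-linear map with kernel $A^{i+1}$ and $\lambda_i(v_i)=1$. Choose $N\ge1$ such that $N\lambda_i(A_0\cap A^i)\subseteq\OO_{K_i}$ for all $i$.

An element $x\in A_1$ lies in $A^i$ if and only if
\begin{equation}\label{coord}
\beta x=\alpha_iv_i+\dots+\alpha_lv_l
\end{equation}
for some $\beta,\alpha_i,\dots,\alpha_l\in P_1$ with $\beta$ invertible in $P$. In that case $\lambda_i(x)=\bar\alpha_i/\bar\beta$. Equation \eqref{coord} is equivalent to the atomic formulas $f(x,\beta b_j)=\sum_{k\geq i}f(v_k,\alpha_kb_j)$, taken for all $j$. By Step 2, the condition ``$x\in A^i$ and $N\lambda_i(x)\notin\OO_{K_i}$'' is existential. Hence there is a universal $f$-sentence which says that
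$$\lambda_i(A_1\cap A^i)\subseteq N^{-1}\OO_{K_i}\qquad(1\le i\le l).$$
It is true in $(A_0,B_0)$. If it is true in $(A_1,B_1)$, then
$$[A_1:A_0]=\prod_i[\lambda_i(A_1\cap A^i):\lambda_i(A_0\cap A^i)]$$
divides $\delta=\prod_i[N^{-1}\OO_{K_i}:\lambda_i(A_0\cap A^i)]$.
\end{proof}

\section{Embeddings of $\forall\exists$-equivalent groups}\label{emb:sec}

Throughout this section $G$ is polycyclic-by-finite, $H$ is finitely generated, and $G\equiv_1H$.

\begin{lem}\label{chi}
Let $n\ge1$. One existential formula defines both $G^n$ in $G$ and $H^n$ in $H$, and $|G/G^n|=|H/H^n|$. There is a universal sentence $\chi_n$ with constants from $G$, true in $G$, such that each homomorphism $G\to H$ preserving $\chi_n$ induces isomorphisms $G/G^k\to H/H^k$ for all $k$ dividing $n$.
\end{lem}

\begin{proof}
For some $w$, every product of $w+1$ $n$-th powers in $G$ is a product of $w$ of them. This is a $\forall\exists$-sentence, so it holds in $H$. Thus in both groups the subgroup in question is the set of products of $w$ $n$-th powers. A lower bound on its index is then an $\exists\forall$-sentence, so the two indices agree.

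Choose representatives of the non-trivial cosets of $G^n$, and let $\chi_n$ say that none is a product of $w$ $n$-th powers. A homomorphism preserving $\chi_n$ induces an injection $G/G^n\to H/H^n$, hence an isomorphism. The claim for $k$ follows by passing to quotients.
\end{proof}

For elementarily equivalent groups the next lemma goes back to Sabbagh and Wilson \cite{SW}.

\begin{lem}\label{Hpoly}
The group $H$ is polycyclic-by-finite.
\end{lem}

\begin{proof}
Choose $m$ and $c\ge1$ so that $G_1=G^m$ has commutator subgroup nilpotent of class at most $c$. This is expressed by a universal sentence, so the same is true of $H_1=H^m$. The group $H_1$ has finite index and so is finitely generated. It suffices to prove that $M=H_1'/H_1''$ is a finitely generated group, for then so is the nilpotent group $H_1'$.

Let $t_1,\dots,t_k$ generate $G_1$. An automorphism of a finitely generated abelian group satisfies a monic integer polynomial with constant term $\pm1$. Choose such a polynomial $q=\sum q_jX^j$ for which each $q(t_i)$ annihilates all lower central factors of $G_1'$. Put
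$$w_1(x,t)=\prod_j(x^{t^j})^{q_j},\qquad w_{l+1}(x,t)=w_1(w_l(x,t),t).$$
Then $w_c([x,y],t_i)=1$ for all $x,y\in G_1$ and all $i$. By Lemma \ref{transfer}, some $\phi:G\to H$ preserves this universal sentence together with $\chi_{2m}$.

Now $H_1=\phi(G_1)H^{2m}$ and $H^{2m}\le H_1^2$. Hence the image of $\phi(G_1)$ has finite index in $H_1/H_1'$. The module $M$ is finitely generated over $\Z[H_1/H_1']$, and therefore over the subring generated by the $\phi(t_i)^{\pm1}$. It is annihilated by each $q(\phi(t_i))^c$. So it is finitely generated over $\Z$.
\end{proof}

The following is a form of Raphael's theorem \cite{R}. We prove it because we need it for all homomorphisms preserving a given sentence.

\begin{lem}\label{embed}
For each $N\ge1$ there is a multiple $n$ of $N$ such that every homomorphism $\phi:G\to H$ preserving $\chi_n$ is injective, with image of finite index prime to $N$.
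\end{lem}

\begin{proof}
Choose $m$ with $G^m$ torsion-free and polycyclic, and let $E=Z(\Fitt(G^m))$. A non-trivial normal subgroup of $G^m$ contains a non-trivial abelian normal subgroup of $G^m$. So it meets $\Fitt(G^m)$, and hence $E$, non-trivially. Let $t$ be a common multiple of the orders of the torsion elements of $H$. For all sufficiently divisible $n$ we have $G^n\le G^m$ and $G^n\cap E\le E^{2t}$.

Suppose that $\ker\phi\ne1$. As $\ker\phi\le G^n$, it contains a non-trivial power of a primitive element $a$ of the free abelian group $E$. Then $a^t\in\ker\phi\cap E\le E^{2t}$, which is impossible. So $\phi$ is injective. By Lemma \ref{Hpoly} the roles of $G$ and $H$ can be exchanged, and $H$ embeds in $G$. Hence the Hirsch lengths agree and $\phi(G)$ has finite index.

Let $\ell$ be a prime dividing $N$. A Sylow pro-$\ell$ subgroup $S$ of the profinite completion $\widehat H$ is finitely generated, so its Frattini subgroup is open in $S$. Thus, for sufficiently divisible $n$, the kernel $U$ of $\widehat H\to H/H^n$ meets $S$ inside its Frattini subgroup. By conjugacy this holds for every $S$. The closure $X$ of $\phi(G)$ maps onto $H/H^n$. If $S_0$ is a Sylow pro-$\ell$ subgroup of $X$ and $S\ge S_0$, it follows that $S=S_0(S\cap U)$, whence $S=S_0$. So $\ell$ does not divide $[\widehat H:X]=[H:\phi(G)]$.
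\end{proof}

\section{Elementary equivalence of polycyclic-by-finite groups}\label{onto:sec}

We now force the embeddings of Lemma \ref{embed} to be surjective modulo $Z(H^m)$. Above the Fitting subgroup no further sentence is needed, by part (c) of the next lemma.

\begin{lem}\label{fitt}
Let $X$ be a torsion-free polycyclic group with $X'$ nilpotent, and let $F=\Fitt(X)$.
\begin{enumerate}
\item[(a)] $F$ consists of the elements of $X$ acting unipotently on $(F/F')\otimes\Q$.
\item[(b)] If $X_0$ has finite index in $X$, then $\Fitt(X_0)=F\cap X_0$.
\item[(c)] If $\theta$ is an injective endomorphism of $X$, then $X=\theta(X)F$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Elements of $F$ act trivially. If $x$ is unipotent on $\ff/[\ff,\ff]$, it is unipotent on $\ff$, and so on the upper central factors of $F$. Then $F\langle x\rangle$ is nilpotent. It is normal because it contains $X'$. Hence $x\in F$.

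(b) Clearly $F\cap X_0\le\Fitt(X_0)$. So an element of $\Fitt(X_0)$ acts unipotently on the Lie algebra of $F\cap X_0$, which is $\ff$. Now apply (a).

(c) By (b), $\theta(F)=F\cap\theta(X)$ has finite index in $F$. So $\theta$ induces an automorphism of $(F/F')\otimes\mathbb C$. This shows that the representation $\rho$ of $X$ on that space is isomorphic to $\rho\circ\theta$. As $\rho(X)$ is abelian, the composition factors of $\rho$ form a finite set of characters of degree one, and composition with $\theta$ permutes them. Some power $\theta^k$, $k\geq1$, fixes them all. By (a), $x^{-1}\theta^k(x)\in F$ for every $x\in X$.
\end{proof}

The next lemma is needed only when $(*)$ fails. It is the one place where a second alternation appears.

\begin{lem}\label{module}
Let $\Gamma$ be a group of units of $\OO_K$ which contains an element of infinite order and generates an order $R$ of the number field $K$. Let $\Lambda_0\le\Lambda$ be $R$-invariant lattices in a $K$-space, and let $a_1,\dots,a_r$ be a $\Z$-basis of $\Lambda_0$. Let $\Sigma(\Lambda)$ be the following statement: for all $s\in\Gamma$ and $x,x_1,\dots,x_r\in\Lambda$ there are $s_1,\dots,s_r\in\Gamma$ and $y,y_{ij}\in\Lambda$ with
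\begin{align*}
(s_i-1)x_j&=(s-1)y_{ij}\qquad(1\le i,j\le r),\\
(s-1)x&=\textstyle\sum_i(s_i-1)a_i+(s-1)^2y.
\end{align*}
Then $\Sigma(\Lambda_0)$ holds. If $\Sigma(\Lambda)$ holds, every prime divisor of $[\Lambda:\Lambda_0]$ divides $\nu=[\OO_K:R]$.
\end{lem}

\begin{proof}
In $\Lambda_0$ write $x=\sum n_ia_i$ and take $s_i=s^{n_i}$. Both equations can be solved, because $s^n-1\equiv n(s-1)$ modulo $(s-1)^2R$.

Assume $\Sigma(\Lambda)$, and let $\ell\nmid\nu$ be a prime. Choose $s\ne1$ with $s-1\in\ell R$, and let the $x_j$ be a $\Z$-basis of $\Lambda$. Let $x\in\Lambda$. By the first equation each $\xi_i=(s_i-1)/(s-1)$ preserves $\Lambda$, so we may assume $\xi_i\in\OO_K$, the case $\Lambda=0$ being trivial. By the second,
$$\nu x=\textstyle\sum_i(\nu\xi_i)a_i+\nu(s-1)y\in\Lambda_0+\ell\Lambda.$$
Hence $\Lambda=\Lambda_0+\ell\Lambda$, and $\ell$ does not divide $[\Lambda:\Lambda_0]$.
\end{proof}

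\begin{prop}\label{onto}
Assume the hypotheses of either part of Theorem \ref{poly}. Then there is $m$, with $H^m$ torsion-free, such that for each $N\geq1$ some embedding $\phi:G\to H$ has image of finite index prime to $N$ and satisfies $H=\phi(G)Z(H^m)$.
\end{prop}

\begin{proof}
By Lemma \ref{Hpoly} we can choose $m$ so that $G_1=G^m$ and $H_1=H^m$ are torsion-free and polycyclic, with nilpotent commutator subgroups. Let $F_G$, $F_H$ be the Fitting subgroups of $G_1$, $H_1$. Put
$$E_G=Z(F_G),\qquad E_H=Z(F_H),\qquad W=E_G\otimes\Q.$$
Replacing $m$ by a multiple does not change $W$. So we may assume that $G_1$ preserves a lattice in $W$ and acts trivially on it modulo $3$. If a root of unity $\zeta$ is an eigenvalue of an element of $G_1$ on $W$, then $(\zeta-1)/3$ is an algebraic integer, and therefore $\zeta=1$. Let $h\ge1$ bound the Hirsch lengths of $G$ and $H$.

Call an embedding $G\to H$ \emph{admissible} if its image has finite index and it induces an isomorphism $G/G_1\to H/H_1$. We shall construct an integer $N_0$ and a sentence $\Theta$, with constants from $G$ and true in $G$, with this property:
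\begin{quote}
if $\phi$ is admissible, has image of index prime to $N_0$, and preserves $\Theta$, then $H=\phi(G)Z(H_1)$.
\end{quote}
The sentence $\Theta$ will be $\forall\exists$, and universal under $(*)$. The proposition then follows from Lemma \ref{transfer} applied to $\chi_n\wedge\Theta$, where $n$ is given by Lemma \ref{embed} for the integer $mN_0N$.

We build $\Theta$ as a conjunction and $N_0$ as a product, neither depending on $\phi$. To describe their effect, regard an admissible $\phi$ as an inclusion. Then $H=GH_1$ and $G\cap H_1=G_1$. We shall use the following observation. If $Y\le X$ are normal in $H_1$, then $(X\cap G)/(Y\cap G)$ embeds in $X/Y$ with index dividing $[H:G]$.

\emph{Step 1: the quotient $H_1/F_H$.} By Lemma \ref{fitt}(b), $F_G=F_H\cap G$. There is also an embedding $H\to G$, and it maps $H_1$ into $G_1\le H_1$. So Lemma \ref{fitt}(c) gives $H_1=G_1F_H$. We identify the abelian groups $G_1/F_G$ and $H_1/F_H$, and denote them by $\Gamma$.

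\emph{Step 2: definability.} Let $(y_j)$ and $(t_j)$ be finite generating sets of $F_G$ and $G_1$. The $y_j$ span $(F_H/F_H')\otimes\Q$, and $F_H$ has class at most $h$. By Lemma \ref{fitt}(a),
$$F_H=\{x\in H_1:[y_j,\underbrace{x,\dots,x}_{h}]=1\text{ for all }j\}.$$
An element of $F_H/Z_i(F_H)$ which centralizes a subgroup of finite index is central. By induction on $i$,
$$Z_i(F_H)=\{x\in F_H:[x,y_{j_1},\dots,y_{j_i}]=1\text{ for all }j_1,\dots,j_i\}.$$
In particular $Z_i(F_H)\cap G=Z_i(F_G)$, and $E_G\le E_H$ are lattices in the $\Q\Gamma$-module $W$. Any ideal $\mathfrak b$ of $\Q\Gamma$ is generated by finitely many elements of $\Z\Gamma$. So $E_H\cap\Ann_W\mathfrak b$ is defined inside $E_H$ by equations with constants from $G_1$. Let $\fa$ be the ideal generated by the $t_j-1$, and put $T_i=E_H\cap\Ann_W\fa^i$. Then $T_0=1$ and $T_1=Z(H_1)$.

All these subgroups are defined inside $H_1$ by quantifier-free formulas, and $H_1$ is defined by an existential formula. The same formulas, evaluated in $G$, define their intersections with $G$.

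\emph{Step 3: two central series.} Let either $X_i=Z_i(F_H)$ and $Y=F_H$, or $X_i=T_i$ and $Y=H_1$. For $1\le i<h$, commutation induces a map
$$X_{i+1}/X_i\times Y\to X_i/X_{i-1}$$
which is a homomorphism in each variable and is non-degenerate in the first. The two quotients are free abelian. In the second variable the map factors through the torsion-free quotient $B_1$ of $F_H/F_H'$ in the first case, and of $\Gamma$ in the second. Put $A_1=X_{i+1}/X_i$. The same construction in $G$ gives subgroups $A_0\le A_1$ and $B_0\le B_1$ of finite index. After tensoring with $\Q$ the two constructions give the same bilinear map $f$. Thus $f$, $A_0$ and $B_0$ depend only on $G$ and $m$.

Apply Proposition \ref{bil}, and translate its sentence into the language of groups as follows. The variables range over $X_{i+1}$ and $Y$. An atomic formula says that a certain product of commutators lies in $X_{i-1}$. This product already lies in $H_1$, so the condition is quantifier-free. The ranges of the variables are existentially defined, so the translation is universal. Include it in $\Theta$, and include the corresponding $\delta$ in $N_0$.

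Suppose from now on that $\phi$ preserves $\Theta$ and that $[H:G]$ is prime to $N_0$. Each $[A_1:A_0]$ divides both $\delta$ and $[H:G]$, so it is $1$. Going down the two series we obtain
\begin{equation}\label{two}
F_H=F_GE_H,\qquad T_h\le E_GZ(H_1).
\end{equation}
By Step 1 it remains to secure $E_H=E_GZ(H_1)$.

\emph{Step 4: the case $(*)$.} By \eqref{two}, $F_H'=F_G'$. Let $W'$ be the span of $E_H\cap F_H'$ in $W$. Then $W/W'\cong L(\Fitt(G))\otimes\Q$, since both are $Z(\ff)/(Z(\ff)\cap[\ff,\ff])$ for the Lie algebra $\ff$ of $F_G$. By $(*)$ and the choice of $m$, the group $\Gamma$ acts unipotently on $W/W'$. The primary decomposition of $W$ now gives $W=W'+\Ann_W\fa^h$. So $J=T_h(E_H\cap F_H')$ has finite index in $E_H$.

The subgroup $T_h$ consists of the $x\in E_H$ whose $h$-fold commutators with elements of $H_1$ vanish. Hence $J$ does not depend on $\phi$, and we may include $[E_H:J]$ in $N_0$. We have $J\le E_GZ(H_1)$. So $[E_H:E_GZ(H_1)]$ divides both $N_0$ and $[H:G]$, and equals $1$. No further sentence was used, and $\Theta$ is universal.

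\emph{Step 5: the general case.} Let $\fn_1,\dots,\fn_k$ be the annihilators of the non-trivial composition factors of the $\Q\Gamma$-module $W$, listed with multiplicity. Put $W_j=\Ann_W(\fa^h\fn_1\cdots\fn_j)$. Then $E_H\cap W_0=T_h$ and $W_k=W$. The quotient $W_j/W_{j-1}$ is a vector space over the number field $K_j=\Q\Gamma/\fn_j$.

The image of $\Gamma$ in $K_j^\times$ is non-trivial and consists of eigenvalues on $W$. So it is a torsion-free group of units, and it generates an order of $K_j$. Apply Lemma \ref{module} to the images $\Lambda_0\le\Lambda$ of $E_G\cap W_j$ and $E_H\cap W_j$ in $W_j/W_{j-1}$. By Step 2, $\Sigma(\Lambda)$ is expressed by a $\forall\exists$-sentence, in which $s$ and the $s_i$ range over $H_1$. Include it in $\Theta$, and include the corresponding $\nu$ in $N_0$. Then $\Lambda=\Lambda_0$ for every $j$. Hence $E_H=E_GT_h$, and \eqref{two} finishes the proof.
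\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
By Lemmas \ref{chi} and \ref{Hpoly} and Proposition \ref{onto}, the criterion of Fact \ref{LO} is satisfied.
\end{proof}

\section{Isomorphism classes of abelian deformations}\label{class:sec}

We show that the determinant is the only obstruction to realizing a strong isoclinism by an isomorphism.

\begin{lem}\label{lift}
Every strong isoclinism $(\alpha,\beta):G\to H$ is induced by a homomorphism $G\to H$.
\end{lem}

\begin{proof}
Let $X=\{(x,y)\in G\times H:\alpha(xZ(G))=yZ(H)\}$, and let $T$ be the graph of $\beta$. By Definition \ref{iso:defn}, $X'\le T\le X$. The first projection induces an epimorphism of abelian groups $X/T\to V(G)$. It has a section, because $V(G)$ is free. Let $X_0/T$ be the image of a section. The projection $X_0\to G$ maps $T$ isomorphically onto $\Is(G')$ and $X_0/T$ isomorphically onto $V(G)$. So it is an isomorphism, and $X_0$ is the graph of the required homomorphism.
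\end{proof}

The next lemma is a form of the known classification of generating tuples of abelian groups up to Nielsen equivalence; compare \cite{DG}.

\begin{lem}\label{nielsen}
Let $e_1\mid e_2\mid\dots\mid e_r$ be non-negative integers with $e_1>0$. Let $M$ be an $r\times r$ integer matrix which induces a surjection $\Z^r\to\bigoplus_i\Z/e_i\Z$, with $\det M\equiv\pm1\pmod{e_1}$. Then $M$ can be made invertible over $\Z$ by adding a vector of $e_i\Z^r$ to its $i$-th row, for each $i$.
\end{lem}

\begin{proof}
The case $r=1$ is clear. Let $r\ge2$. The last row is unimodular modulo $e_r$, so it is congruent modulo $e_r$ to a unimodular integer row. Make this replacement. After multiplying on the right by an element of $GL_r(\Z)$, we may assume that the last row is $(0,\dots,0,1)$. Since every $e_i$ divides $e_r$, the upper left block of size $r-1$ satisfies the hypotheses for $e_1,\dots,e_{r-1}$. Apply induction.
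\end{proof}

\begin{prop}\label{det}
A strong isoclinism $\sigma:G\to H$ is induced by an isomorphism if and only if $\det\sigma=1$ in $\U(\eps)$.
\end{prop}

\begin{proof}
Necessity is clear. Suppose $\det\sigma=1$, and let $\phi$ be given by Lemma \ref{lift}. The induced map $\mu:V(G)\to V(H)$ is onto modulo $L(H)$, and $\det\mu\equiv\pm1\pmod\eps$.

We claim that there is an isomorphism $\mu':V(G)\to V(H)$ such that $\mu'-\mu$ takes values in $L(H)$. If $L(H)=0$, take $\mu'=\mu$. Otherwise choose a basis $(v_i)$ of $V(H)$ with $L(H)=\sum e_i\Z v_i$ and $\eps=e_1\mid\dots\mid e_r$, and apply Lemma \ref{nielsen}.

As $V(G)$ is free, $\mu'-\mu$ lifts to a homomorphism $\zeta:V(G)\to Z(H)$. The homomorphism $x\mapsto\phi(x)\zeta(x\Is(G'))$ still induces $\sigma$. It is bijective on $\Is(G')$ and on $V(G)$, so it is an isomorphism.
\end{proof}

\begin{lem}\label{root}
For $d$ prime to $e$, the inclusion $G\le G[d]$ induces a strong isoclinism $\iota_d$ whose determinant is the class of $d$.
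\end{lem}

\begin{proof}
We may assume $L(G)\ne0$. The group $G[d]=G\langle w\rangle$ contains $G$ with index $d$, and $w$ is central. So the inclusion identifies the commutator subgroups and the central quotients. Let $\bar z$ be the image of $z$ in $V(G)$. Then
$$G[d]/\Is(G')=(V(G)\oplus\Z w)/\Z(dw-\bar z).$$
If $\bar z=\ell v$ with $\ell$ prime and $v\in V(G)$, then $v\notin L(G)$, so $\ell$ divides $e$. Hence $dw-\bar z$ is primitive and the quotient is torsion-free. Thus $\Is(G[d]')=\Is(G')$, and $V(G)$ has index $d$ in $V(G[d])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a)$\Rightarrow$(b). The group $H$ is nilpotent, since it satisfies the laws of $G$. Apply Proposition \ref{onto} with $N=|\Is(H')/H'|$, and regard $\phi$ as an inclusion. Let $x\in Z(H^m)$ and $y\in H$. As $x$ commutes with $y^m$, it commutes with $y$ modulo the torsion subgroup of $H$. But $[x,y]$ lies in the torsion-free group $H^m$, so it is trivial. Therefore $H=GZ(H)$.

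It follows that $H'=G'$ and $G/Z(G)\cong H/Z(H)$. The index of $\Is(H')\cap G$ in $\Is(H')$ divides both $N$ and $[H:G]$. So $\Is(H')=\Is(G')$, and the inclusion induces a strong isoclinism.

(b)$\Rightarrow$(c). Let $\sigma:G\to H$ be a strong isoclinism. As $\eps$ divides $e$, each element of $\U(\eps)$ is represented by a positive integer prime to $e$. Let $d$ represent $\det\sigma$. Then $\iota_d\sigma^{-1}$ has determinant $1$, and $H\cong G[d]$ by Proposition \ref{det}.

(c)$\Rightarrow$(d). By Lemma \ref{root}, the groups $G\times\Z$ and $G[d]\times\Z$ are strongly isoclinic. Since $\eps(G\times\Z)=1$, they are isomorphic by Proposition \ref{det}. Apply Fact \ref{oger}.

(d)$\Rightarrow$(a) is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}(a)]
By Theorem \ref{main}, $\FO(G)$ consists of the classes of the groups $G[d]$. The strong isoclinisms $G[d]\to G[d']$ are the composites $\iota_{d'}\sigma\iota_d^{-1}$, where $\sigma$ is a strong isoclinism $G\to G$. By Proposition \ref{det}, $G[d]\cong G[d']$ if and only if one of them has determinant $1$. This happens exactly when the class of $d/d'$ lies in $D(G)$.
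\end{proof}

\section{Examples}\label{ex:sec}

\subsection{Variations on Zilber's example}

Zilber's group \cite{Z}, in the presentation of \cite{MS}, is the group of class $2$ on generators $a,b,c,d$ in which $a^5$ is central and $[a,b][c,d]=1$. It has $\eps=5$. So by Theorem \ref{count}(a), his two groups are the only finitely generated models of their theory. By using several relations of this shape we can prescribe $D(G)$.

\begin{proof}[Proof of Theorem \ref{count}(b)]
For $n=1$ take $G=\Z$. Let $n\ge2$, and let $\Delta$ be the preimage of $D$ in $(\Z/n\Z)^\times$. In the variety of nilpotent groups of class at most $2$ put
$$G=\langle a,b,c_k,d_k\ (k\in\Delta)\mid a^n\text{ central},\ [a,b]^k[c_k,d_k]=1\ (k\in\Delta)\rangle.$$
The group $G/G'$ is free abelian on the generators, so $\Is(G')=G'$. Write $Q=G/\langle a^n\rangle G'$ additively. Its torsion subgroup is $\langle a\rangle$, of order $n$. We have $G'=(\bigwedge^2Q)/R$, where $R$ is generated by the elements
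$$\rho_k=k\,a\wedge b+c_k\wedge d_k.$$
Note that $R$ maps isomorphically onto the subgroup $\bar R$ of $\bigwedge^2(Q/\langle a\rangle)$ with basis $c_k\wedge d_k$, $k\in\Delta$.

Suppose that $x\in Q$ and $x\wedge Q\subseteq R$. The image of $x\wedge b$ in $\bar R$ must vanish. So $x\wedge b=0$, and $x\in\Z b$. Then $x\wedge c_1\in R$ gives $x=0$. Thus $Z(G)=\langle a^n\rangle G'$ and $\eps(G)=n$. The strong isoclinisms $G\to G$ correspond to the automorphisms $\alpha$ of $Q$ whose action on $\bigwedge^2Q$ maps $R$ onto $R$. Each such $\alpha$ sends $a$ to $ja$ for some unit $j$ modulo $n$, and its determinant is the class of $j$.

The only decomposable elements of $\bar R$ are the multiples of the single terms $c_k\wedge d_k$. So $\alpha$ permutes these terms up to sign, and hence permutes the $\rho_k$ up to sign. It also follows that no $\alpha(c_k)$ or $\alpha(d_k)$ involves $b$. Consequently $b$ has coefficient $\pm1$ in $\alpha(b)$. Comparing the coefficients of $a\wedge b$ in $\alpha(\rho_1)=\pm\rho_k$ gives $j=\pm k\in\Delta$.

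Conversely, for $j\in\Delta$ the automorphism
$$a\mapsto ja,\qquad b\mapsto b,\qquad c_k\mapsto c_{jk},\qquad d_k\mapsto d_{jk}$$
sends $\rho_k$ to $\rho_{jk}$. Therefore $D(G)=D$.
\end{proof}

By Dirichlet's theorem on primes in progressions, every finite abelian group is a quotient of some $\U(n)$. In particular every positive integer occurs as $|\FO(G)|$.

\subsection{Solvable groups}

We use P. Hall's center-by-metabelian groups \cite{H54}. A topological zero-one law was used in \cite{Osin,KMO} to produce elementarily equivalent groups. We apply an effective form of that idea to one level of the quantifier hierarchy.

We need the following standard facts about $k$-generic subsets of $\Z$, where $\Z$ is computably identified with the natural numbers; see \cite{J}. They form a comeager subset of $2^\Z$, and some of them are arithmetical. If a $k$-generic set satisfies a $\Sigma^0_k$ or $\Pi^0_k$ condition, then so do all $k$-generic sets in some neighborhood of it.

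\begin{proof}[Proof of Theorem \ref{solv}]
Let $R=\Z[x^{\pm1}]$, and let $E$ be the group of matrices
$$\begin{pmatrix}1&a&c\\0&x^i&b\\0&0&1\end{pmatrix},\qquad a,b,c\in R,\quad i\in\Z.$$
It is generated by $t=\operatorname{diag}(1,x,1)$ and the elementary matrices $u=e_{12}(1)$ and $v=e_{23}(1)$. Its center is free abelian on the elements $[u^{t^i},v]=e_{13}(x^i)$. For $S\subseteq\Z$ put
$$G_S=E/\langle e_{13}(x^i):i\in S\rangle.$$
Conjugation by $\operatorname{diag}(x,1,1)$ shows that $G_S\cong G_{S+1}$. Choose $(n+1)$-generic sets $S$ and $T$, with $S$ arithmetical and $T$ not arithmetical.

We first show that $G_S\equiv_nG_T$. Let $\sigma$ be a sentence with at most $n$ alternations. The word problem of $G_X$ is decidable from $X$, uniformly in $X$. So $\mathcal C=\{X:G_X\models\sigma\}$ is defined by a $\Sigma^0_{n+1}$ or $\Pi^0_{n+1}$ condition. If $\mathcal C$ contained exactly one of $S$ and $T$, it would be comeager in one non-empty open set and meager in another. This is impossible, because $\mathcal C$ is shift-invariant and some shift of the first open set meets the second.

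We now separate the two groups. For every $X$, the quotient $G_X/Z(G_X)$ is the same centerless group $M\rtimes\langle t\rangle$, where $t$ acts on $M=R\oplus R$ by $(x,x^{-1})$. In this group $M$ is the centralizer of the set of commutators. So its preimage $U$ in $G_X$ is definable, and $G_X/U\cong\Z$. For $g$ with image $i\in\Z$ we have $\{[y,g]:y\in M\}=(x^i-1)M$. Since $x^i-1$ divides $x^j-1$ exactly when $i$ divides $j$, divisibility on $G_X/U$ is definable.

Choose as $1$ either of the two elements which divide all others. Multiplication is then definable: $j=i^2$ if and only if $j+i$ is a least common multiple of $i$ and $i+1$, and $j-i$ is one of $i$ and $i-1$. So the ring $\Z$ is interpreted on $G_X/U$ by formulas independent of $X$.

For $u_1,v_1\in U$, the commutator $[u_1^g,v_1]$ depends only on $gU$. Thus
$$X(u_1,v_1)=\{gU:[u_1^g,v_1]=1\}$$
is a uniformly definable subset of $\Z$. It is computable from $X$, and $X(u,v)=\pm X$. Choose $k$ so that all sets computable from $S$ are $\Sigma^0_k$. The $\Sigma^0_k$ sets are the fibers of one relation definable in the ring $\Z$. So a sentence of group theory says that, for either choice of $1$, all the sets $X(u_1,v_1)$ are $\Sigma^0_k$. It is true in $G_S$ and false in $G_T$.
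\end{proof}

\end{document}
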